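\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{algorithm}{Algorithm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the error estimate for a numerical scheme\\
for discrete constrained total variation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the error estimate of Giga, Sakakibara,
Taguchi and Uesaka for their time discretization of manifold-valued total
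variation flows. A geodesic solves the projected equation with a frozen
subgradient up to a small residual, and this lets us subtract the two equations
directly. One constant in the original statement needs a factor $2$. We show by
examples that this correction cannot be avoided or reduced. As a complement, we
improve the order of convergence from $1/2$ to $1$.
\end{abstract}

\section{Introduction}

We consider the discrete Giga--Kobayashi (GK) model
\[
  u'(t)\in -P_{u(t)}\,\partial\bm{TV}_\Delta(u(t)),
\]
the gradient flow of the total variation among piecewise constant maps from a
domain $\Omega$ to a compact manifold $M\subset\RR^\ell$. Giga, Sakakibara,
Taguchi and Uesaka \cite{GSTU} discretize it in time by a convex minimization on
the tangent space, followed by the exponential map. Let $u$ be the flow starting
from $u_0^1$, and let $u_\tau$ be the numerical solution with step size $\tau$
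starting from $u_0^2$. Their main theorem \cite[Theorem 1]{GSTU} is the estimate
\begin{equation}\label{eq:orig}
  \|u_\tau(t)-u(t)\|^2\le e^{C_0t}\|u_0^1-u_0^2\|^2+te^{C_0t}(C_1\tau+C_2\tau^2),
\end{equation}
where
\[
  C_0=2C_MLv^{-1/2},\quad
  C_1=\bigl(2+D|\Omega|^{1/2}(2C_Mv^{-1}+K)\bigr)L^2,\quad
  C_2=\bigl(\tfrac32K+C_Mv^{-1/2}\bigr)L^3.
\]
Here $L$ is the Lipschitz constant of $\bm{TV}_\Delta$, $v$ is the smallest
volume of a cell, and $D$, $K$, $C_M$ are constants of $M$ recalled in
Section~\ref{sec:prelim}.

\subsection{Mathematical analysis}

The model was introduced in one space dimension in \cite{GK}; for existence and
uniqueness in higher dimensions, see \cite{Taguchi}. In \cite{Taguchi,GSTU} the
non-convexity of the constraint is controlled by the fact that the normal
component of a chord of $M$ is quadratically small. This fact goes back to
Federer \cite{Federer}, and we use it in the same way. It also underlies the
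Riemannian subgradient inequality used in optimization \cite{Li,DDS}.

\subsection{Numerical analysis}

For unconstrained convex gradient flows, the implicit Euler scheme was shown to
be of order $1$ by Rulla \cite{Rulla}. Nochetto, Savar\'e and Verdi \cite{NSV}
obtained this order from a computable energy residual. For sweeping processes
with linearized non-convex constraints, Bernicot and Venel \cite{BV} obtained
order $1/2$ by comparing two trajectories and applying Gronwall's inequality.

The only proof of the error estimate for the present scheme that we know of is
the original one. It combines two evolutionary variational inequalities. The one
for $u$ is quoted from \cite{Taguchi}. The one for $u_\tau$ is derived with the
projection frozen at the last time node, and most of the work consists in
transferring estimates from that node to $u_\tau(t)$ by repeated Taylor
expansions.

\subsection{Contribution of this paper}

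\subsubsection{A short proof}

We freeze the subgradient and let the projection move with $u_\tau(t)$. One
differentiation shows that $u_\tau$ then solves an equation of the same form as
$u$, up to a residual of order $\tau$ (Proposition~\ref{prop:geo}). Subtracting
the two equations gives Theorem~\ref{thm:main}. No variational inequality for
either curve, no expansion of $u_\tau$ and no transfer between base points is
needed, and no result of \cite{GSTU,Taguchi} is used. The estimate holds for all
$\tau>0$ and all pairs of initial data, with a smaller $C_1$ and with $C_2=0$.

\subsubsection{The constant $C_0$}

As printed, \eqref{eq:orig} is false in general: it fails for $M=S^1$ and two
cells. The cause is a factor $1/2$ that is dropped when the two variational
inequalities are added at the end of the proof in \cite{GSTU}. Restoring it
doubles $C_0$, $C_1$ and $C_2$. Theorem~\ref{thm:main} gives \eqref{eq:orig}
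with only $C_0$ doubled, and no smaller multiple of $C_0$ works in general. On
uniform grids with at least four interior cells, Theorem~\ref{thm:main} gives
\eqref{eq:orig} exactly as printed.

\subsubsection{First-order convergence}

The experiments in \cite{GSTU} suggest that the error is $O(\tau)$. We prove
this by inserting a telescoping argument, adapted from \cite{NSV}, into the same
computation. It follows that, on every partition, the factor $2$ is needed only
in the first term of \eqref{eq:orig}.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:scheme} recalls the
scheme and contains the whole proof of the error estimate. That proof does not
depend on the remaining parts: Section~\ref{sec:first} treats first-order
convergence, and Appendix~\ref{sec:const} gives the examples concerning $C_0$.

\section{Preliminaries}\label{sec:prelim}

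\subsection{Submanifolds in Euclidean space}

Let $M\subset\RR^\ell$ be a compact $C^2$-submanifold without boundary. We assume
$\dim M\ge1$, since otherwise all curves in $M$ are constant. Let $\pi_p$ and
$\pi_p^\perp$ be the tangential and normal projections at $p\in M$, and let $\II$
be the second fundamental form. Set
\[
  D:=\sup_{p,q\in M}|p-q|,\qquad
  K:=\sup_{X\in TM,\ |X|=1}|\II(X,X)|,\qquad
  C_M:=\sup_{p\ne q}\frac{|\pi_p^\perp(p-q)|}{|p-q|^2}.
\]
These are finite by compactness and, for $C_M$, Taylor's formula in finitely
many charts. We have
\begin{equation}\label{eq:K}
  |\II(X,Y)|\le K|X||Y|,\qquad K\le 2C_M.
\end{equation}
Indeed, $4|\II(X,Y)|\le K(|X+Y|^2+|X-Y|^2)=4K$ for unit vectors $X,Y$. For the
second inequality, take $q=\exp_p(sX)$ in the definition of $C_M$ and let
$s\to0$.

\subsection{Finite-dimensional Hilbert spaces}

Let $\{\Omega_\alpha\}_{\alpha\in\Delta}$ be a finite rectangular partition of a
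bounded Lipschitz domain $\Omega\subset\RR^k$, and put
$v:=\min_\alpha|\Omega_\alpha|>0$. Let $H_\Delta$ be the space of maps
$z\colon\Omega\to\RR^\ell$ with a constant value $z^\alpha$ on each cell
$\Omega_\alpha$. It carries the $L^2$ inner product $\ip{\cdot}{\cdot}$ and norm
$\|\cdot\|$, while $|z|$ denotes the pointwise norm. Let $M_\Delta$ be the subset
of $M$-valued maps. For $p\in M_\Delta$, the space $T_pM_\Delta$ and the maps
$P_p$, $P_p^\perp$, $\Exp_p$ are defined cell by cell from $TM$, $\pi$,
$\pi^\perp$, $\exp$.

\subsection{Discrete constrained TV flows}

The discrete total variation
\[
  F(z):=\bm{TV}_\Delta(z):=\sum_{\{\alpha,\beta\}}|z^\alpha-z^\beta|\,
  \mathcal H^{k-1}(\partial\Omega_\alpha\cap\partial\Omega_\beta)
\]
is convex and Lipschitz on $H_\Delta$. Let $L$ be its Lipschitz constant, so that
every subgradient $\xi$ of $F$ satisfies $\|\xi\|\le L$. Let $\Lambda$ be the
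supremum of $\|\xi\|_{L^\infty}$ over all subgradients. Then
$\Lambda\le Lv^{-1/2}$, and hence
\begin{equation}\label{eq:mu}
  \mu:=2C_M\Lambda\le C_0.
\end{equation}

\begin{definition}
A \emph{solution of the discrete GK model} on $I=[0,T)$ is a curve
$u\in W^{1,2}(I;M_\Delta)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:flow}
  u'=-P_u\zeta\quad\text{for some }\zeta\in\partial F(u).
\end{equation}
\end{definition}

\section{Numerical scheme}\label{sec:scheme}

\subsection{The scheme}

\begin{algorithm}[Modified minimizing movement scheme \cite{GSTU}]
Let $\tau>0$ and $p_0\in M_\Delta$. For $n=0,1,\dots$:
\begin{enumerate}
\item Let $X_n$ be the minimizer of $\tau F(p_n+X)+\frac12\|X\|^2$ over
$X\in T_{p_n}M_\Delta$.
\item Put $p_{n+1}:=\Exp_{p_n}(X_n)$.
\end{enumerate}
\end{algorithm}

The minimizer exists and is unique by strong convexity. Write $y_n:=p_n+X_n$,
$V_n:=X_n/\tau$ and $a_n:=\|V_n\|$. At a minimum over a linear subspace, a finite
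convex function has a subgradient orthogonal to that subspace
\cite[Theorem 27.4]{Rock}. Therefore
\begin{equation}\label{eq:EL}
  V_n=-P_{p_n}\eta_n\quad\text{for some }\eta_n\in\partial F(y_n).
\end{equation}
In particular, $a_n\le L$ and $\ip{\eta_n}{V_n}=-a_n^2$.

\subsection{Rothe interpolation}

The \emph{Rothe interpolation} is the continuous curve
\[
  u_\tau(n\tau+s):=\Exp_{p_n}(sV_n),\qquad 0\le s\le\tau.
\]
It has constant speed $a_n$ on the $n$-th step. By \eqref{eq:EL}, on each cell it
is a geodesic of the following kind.

\begin{proposition}[Consistency]\label{prop:geo}
Let $p\in M$, $\eta\in\RR^\ell$ and $\gamma(s):=\exp_p(-s\pi_p\eta)$. Then
\[
  |\gamma'(s)+\pi_{\gamma(s)}\eta|\le K|\eta|^2s\qquad\text{for all }s\ge0.
\]
\end{proposition}

\begin{proof}
Let $Y$ be a parallel unit tangent field along $\gamma$, so that
$Y'=\II(\gamma',Y)$. The function $(\gamma'+\eta)\cdot Y$ vanishes at $0$. Since
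$\gamma''$ and $Y'$ are normal, its derivative is
$\eta\cdot\II(\gamma',Y)\le K|\eta|^2$. Thus
$(\gamma'(s)+\eta)\cdot Y(s)\le K|\eta|^2s$, and $Y(s)$ can be any unit tangent
vector at $\gamma(s)$.
\end{proof}

Consequently, at $t=n\tau+s$ with $0<s<\tau$,
\begin{equation}\label{eq:res}
  u_\tau'=-P_{u_\tau}\eta_n+r,\qquad |r|\le K|\eta_n|^2s\quad\text{pointwise}.
\end{equation}

\subsection{Error estimate}

\begin{theorem}[Error estimate]\label{thm:main}
Let $\tau>0$ and $u_0^1,u_0^2\in M_\Delta$. Let $u$ be a solution of the discrete
GK model with $u(0)=u_0^1$, and let $u_\tau$ be the Rothe interpolation with
$p_0=u_0^2$. Then, for all $t\in I$,
\begin{equation}\label{eq:main}
  \|u_\tau(t)-u(t)\|^2\le
  e^{2\mu t}\bigl(\|u_0^1-u_0^2\|^2+(2+KD)L^2\,t\tau\bigr).
\end{equation}
Here $\mu\le C_0$ and $(2+KD)L^2\le C_1$.
\end{theorem}

\begin{proof}
Put $w:=u_\tau-u$. Subtract \eqref{eq:flow} from \eqref{eq:res} and take the
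inner product with $w$. For a.e.\ $t=n\tau+s$, this gives
\[
  \frac12\frac{\dd}{\dd t}\|w\|^2=\ip{\zeta-\eta_n}{w}
  +\ip{\eta_n}{P_{u_\tau}^\perp w}-\ip{\zeta}{P_u^\perp w}+\ip{r}{w}.
\]
By the definition of $C_M$, each of the two middle terms is at most
$C_M\Lambda\|w\|^2$. For the first term, add the subgradient inequalities
$\ip{\zeta}{u_\tau-u}\le F(u_\tau)-F(u)$ and
$\ip{\eta_n}{u-y_n}\le F(u)-F(y_n)$. The result is
\[
  \ip{\zeta-\eta_n}{w}\le G_n(u_\tau),\qquad\text{where }
  G_n(z):=F(z)-F(y_n)-\ip{\eta_n}{z-y_n}.
\]
Hence
\begin{equation}\label{eq:key}
  \frac{\dd}{\dd t}\bigl(e^{-2\mu t}\|w\|^2\bigr)
  \le 2e^{-2\mu t}\bigl(G_n(u_\tau)+\ip{r}{w}\bigr).
\end{equation}
The function $G_n$ is $2L$-Lipschitz, $\|u_\tau-p_n\|\le a_ns$, and
\begin{equation}\label{eq:gn}
  G_n(p_n)=F(p_n)-F(y_n)-\tau a_n^2\le\tau a_n(L-a_n).
\end{equation}
Also $\ip{r}{w}\le KDL^2s$, since $|w|\le D$. Thus
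\[
  G_n(u_\tau)+\ip{r}{w}\le R(t):=\tau a_n(L-a_n)+(2La_n+KDL^2)s.
\]
The function $R$ is nonnegative. Its mean over any initial part of a step is at
most its value at $s=\tau/2$. Since $2La_n-a_n^2\le L^2$, we obtain
\begin{equation}\label{eq:R}
  2\int_0^tR\le(2+KD)L^2\,t\tau.
\end{equation}
The right-hand side of \eqref{eq:key} is at most $2R$, so integration gives
\eqref{eq:main}.

Finally, $\mu\le C_0$ is \eqref{eq:mu}. The comparison with $C_1$ holds because
\eqref{eq:K} gives
$|\Omega|^{1/2}(2C_Mv^{-1}+K)\ge K(v^{-1/2}+v^{1/2})\ge K$.
\end{proof}

\begin{remark}[Uniform grids]
Let $\Omega$ be a box divided into a grid of cubes of side $h$, at least four of
which do not touch $\partial\Omega$. As $F$ is a seminorm, its subgradients
satisfy $\ip{\xi}{z}\le F(z)$ for all $z$. Taking $z$ supported on one cell gives
$\Lambda\le2k/h$. Now let $z$ be a fixed unit vector times the checkerboard sign
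on four interior cells, and zero elsewhere. Then $F(z)=8kh^{k-1}$ and
$\|z\|=2h^{k/2}$, so $Lv^{-1/2}\ge4k/h\ge2\Lambda$. Hence $2\mu\le C_0$, and
\eqref{eq:main} implies \eqref{eq:orig} as printed.
\end{remark}

\section{First-order convergence}\label{sec:first}

We keep the setting of Theorem~\ref{thm:main} and write
$\delta:=\|u_0^1-u_0^2\|$. We shall use the following consequence of integration
by parts. If $\lambda\ge0$ and $\int_0^tf\le A+Bt$ for all $t$, then
\begin{equation}\label{eq:weight}
  \int_0^te^{-\lambda\sigma}f(\sigma)\,\dd\sigma
  \le A+B\int_0^te^{-\lambda\sigma}\,\dd\sigma.
\end{equation}

\begin{theorem}[First-order error estimate]\label{thm:first}
For all $t\in I$, we have $\|u_\tau(t)-u(t)\|\le e^{\mu t}(\delta+2L\tau)$.
\end{theorem}

\begin{proof}
Since $|V_n|\le|\eta_n|\le\Lambda$ and $K\Lambda\le\mu$, we have
$\|r\|\le\mu Ls$ and $\|u_\tau''\|\le\mu L$ on each step. In particular,
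$\|u_\tau(n\tau+s)-p_n-sV_n\|\le\mu Ls^2/2$. The function $G_n$ is nonnegative,
convex and $2L$-Lipschitz, and it vanishes at $y_n$. Therefore
\begin{equation}\label{eq:conv}
  G_n(u_\tau(n\tau+s))\le(1-s/\tau)\,G_n(p_n)+\mu L^2s^2.
\end{equation}
Let $n\ge1$. At the end of the previous step, \eqref{eq:conv} gives
$G_{n-1}(p_n)\le\mu L^2\tau^2$, and Proposition~\ref{prop:geo} gives
$\|P_{p_n}\eta_{n-1}\|\le a_{n-1}+\mu L\tau$. Thus
\[
  F(p_n)-F(y_n)=G_{n-1}(p_n)-G_{n-1}(y_n)-\tau\ip{P_{p_n}\eta_{n-1}}{V_n}
  \le\tau a_{n-1}a_n+2\mu L^2\tau^2.
\]
Together with \eqref{eq:gn}, this yields
\[
  G_0(p_0)\le\frac\tau2(L^2-a_0^2),\qquad
  G_n(p_n)\le\frac\tau2(a_{n-1}^2-a_n^2)+2\mu L^2\tau^2.
\]
These bounds telescope to $\sum_{n\tau\le t}G_n(p_n)\le L^2\tau(\frac12+2\mu t)$.
Define $g:=G_n(u_\tau)$ on the $n$-th step. From \eqref{eq:conv} and
$\|r\|\le\mu Ls$ we get
\[
  \int_0^tg\le L^2\tau^2\Bigl(\frac14+\frac43\mu t\Bigr),\qquad
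  \int_0^t\|r\|\le\frac12\mu L\tau t.
\]
By \eqref{eq:weight}, it follows that $\int_0^te^{-2\mu\sigma}g\le L^2\tau^2$ and
$\int_0^te^{-\mu\sigma}\|r\|\le L\tau/2$.

Let $m:=\max_{0\le\sigma\le t}e^{-\mu\sigma}\|w(\sigma)\|$. Integrating
\eqref{eq:key} up to a time where this maximum is attained gives
$m^2\le\delta^2+2L^2\tau^2+L\tau m$. Hence $m(m-2L\tau)\le\delta^2$ if
$m\ge2L\tau$, and this inequality is trivial otherwise. It remains true when $m$
is replaced by any number in $[0,m]$, so
\begin{equation}\label{eq:quad}
  \|w(t)\|\bigl(\|w(t)\|-2L\tau e^{\mu t}\bigr)\le e^{2\mu t}\delta^2.
\end{equation}
This implies the claim.
\end{proof}

\begin{corollary}
For all $t\in I$, we have
$\|u_\tau(t)-u(t)\|^2\le e^{2C_0t}\delta^2+te^{C_0t}C_1\tau$. In particular,
\eqref{eq:orig} holds as printed whenever $u_0^1=u_0^2$.
\end{corollary}

\begin{proof}
With a single cell, both curves are constant. So we may assume $|\Omega|\ge2v$,
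and then the arithmetic--geometric mean inequality gives
$C_1\ge(2+4D\sqrt{C_MK})L^2$. Choose $p,q\in M$ with $|p-q|=D$. Since $p$
maximizes $|\cdot-q|^2$ on $M$, the vector $p-q$ is normal at $p$, and
$1+\II(X,X)\cdot(p-q)\le0$ for unit $X\in T_pM$. Hence $C_MD\ge1$ and $KD\ge1$.
Using also \eqref{eq:K}, we find
\[
  C_1/L^2\ge\max\{6,\ 2+2\sqrt2KD\}
  \ge\tfrac13\cdot6+\tfrac23(2+2\sqrt2KD)\ge\tfrac53(2+KD).
\]
It suffices to bound $E:=\|w(t)\|^2-e^{2\mu t}\delta^2$ by $te^{\mu t}C_1\tau$,
and we may assume $E>0$.

If $e^{\mu t}\le3$, then \eqref{eq:key}, \eqref{eq:R} and \eqref{eq:weight} give
$E\le(2+KD)L^2\tau\int_0^te^{2\mu\sigma}\,\dd\sigma$. By convexity, the integral
is at most $te^{\mu t}\cosh(\mu t)\le\frac53te^{\mu t}$.

If $e^{\mu t}>3$, then $\delta\le\|w(t)\|/3$ because $E>0$. Both curves have
speed at most $L$, so $\|w(t)\|\le\delta+2Lt$, and thus $\|w(t)\|\le3Lt$. Now
\eqref{eq:quad} gives $E\le6L^2t\tau e^{\mu t}$.
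\end{proof}

\appendix
\section{About the constant $C_0$}\label{sec:const}

Let $\bar u\in M_\Delta$ be a point at which $F$ is differentiable and
$P_{\bar u}\nabla F(\bar u)=0$. The scheme started at $\bar u$ stays there for
every $\tau$. Suppose that \eqref{eq:orig} holds with $cC_0$ in place of $C_0$,
where $c>0$, and with any $C_1$, $C_2$ independent of $\tau$. Letting $\tau\to0$,
we see that every solution satisfies
\begin{equation}\label{eq:test}
  \|u(t)-\bar u\|^2\le e^{cC_0t}\|u(0)-\bar u\|^2.
\end{equation}
For $b\ge1$, take the two cells $(0,1)$ and $(1,1+b)$, and set
\[
  M=\{(b\cos\theta,\sin\theta)\mid\theta\in\RR\},\qquad
  \bar u=\bigl((b,0),(-b,0)\bigr).
\]
Then $F(z)=|z^1-z^2|$, $v=1$ and $L=\sqrt{1+1/b}$, and $\nabla F(\bar u)$ is
normal.

\paragraph{The value $c=1$ fails on the circle.}
For $b=1$ we have $C_M=1/2$ and $C_0=\sqrt2$. For $0<\theta<\pi/2$, the curve
$u=((\cos\theta,\sin\theta),(-\cos\theta,\sin\theta))$ solves \eqref{eq:flow}
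exactly when $\theta'=\sin\theta$, that is, when
$\tan(\theta(t)/2)=e^t\tan(\theta(0)/2)$. Moreover,
$\|u-\bar u\|^2=8\sin^2(\theta/2)$. Dividing \eqref{eq:test} by
$\|u(0)-\bar u\|^2$ and letting $\theta(0)\to0$ gives
$e^{2t}\le e^{c\sqrt2\,t}$, which is false for $c=1$. Here $\mu=\Lambda=1$, so
the exponent in \eqref{eq:main} is attained.

\paragraph{Every $c<2$ fails on some ellipse.}
Put $Q:=\mathrm{diag}(b^{-2},1)$. For $p,q\in M$, the vector $Qp$ is normal at
$p$, its length is at least $1/b$, and
\[
  2Qp\cdot(p-q)=Q(p-q)\cdot(p-q)\le|p-q|^2.
\]
Hence $C_M\le b/2$ and $C_0\le b\sqrt{1+1/b}$. Near $\bar u$, equation
\eqref{eq:flow} is a smooth gradient flow. Moving only the first value of
$\bar u$ to $(b\cos\theta,\sin\theta)$ is a variation with unit speed at
$\theta=0$, along which
\[
  F=2b-\frac12\Bigl(b-\frac1{2b}\Bigr)\theta^2+O(\theta^4).
\]
So the linearization of the flow at $\bar u$, which is minus the Hessian of
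$F|_{M_\Delta}$, has an eigenvalue at least $b-1/(2b)$. Thus \eqref{eq:test}
requires $cb\sqrt{1+1/b}\ge2b-1/b$. For $c<2$ this fails when $b$ is large.

\end{document}
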